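# The Metric Distortion of Sequential Scoring Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scoring system can be used to elect one of $m$ candidates by repeatedly deleting a candidate with the lowest score. Single Transferable Vote (STV), Coombs, and Baldwin all work in this way. We ask how close such a rule can come to the socially optimal candidate when preferences arise from distances in a metric space. The best known guarantee in this family was the $O(\log m)$ distortion of STV, and it was open whether some scoring system achieves constant distortion. We show that the optimal distortion is $\Theta(\alpha(m)^{1/3})$, where $\alpha$ is the inverse Ackermann function. The upper bound is attained by an explicit system that awards only 0, 1, or 2 points. The lower bound holds for every scoring system.

## 1 Introduction

*Metric distortion* measures how much a voting rule loses by seeing only rankings (Anshelevich et al., 2018). Voters and candidates are points in a metric space, and voters prefer closer candidates. The distortion of a rule is the worst-case ratio between the average distance from the voters to its winner and to the best candidate. The optimal distortion of a deterministic rule is 3 (Gkatzelis et al., 2020; Kizilkaya and Kempe, 2022).

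However, most rules in actual use are based on positional scores, and for these the picture is different. Boehmer, Bredereck, and Peters (2022) distinguish three ways of turning a scoring system into a ranking:

- *Score* sorts the candidates by their scores.
- *Sequential-Winner* fills the ranking from the top, rescoring after each choice.
- *Sequential-Loser* fills the ranking from the bottom, rescoring after each choice.

The third family goes back to Smith (1973) and has been characterized axiomatically (Freeman et al., 2014; see also Lederer, 2026). The simulations of Boehmer et al. suggest that it is the most reliable of the three at the top of the ranking.

Skowron and Elkind (2017) proved that electing a candidate with the highest score has distortion $\Omega(\sqrt{\log m})$ under every scoring system. This covers the top choice of the first two families. For STV, they proved bounds of $\Omega(\sqrt{\log m})$ and $O(\log m)$. Anagnostides et al. (2022) improved the upper bound in spaces of low doubling dimension, and suspected that their analysis extends to many iterative rules.

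This leaves open how much elimination can achieve. To our knowledge, no Sequential-Loser rule was known to beat $O(\log m)$ in general metrics, and constant distortion had not been ruled out.

### 1.1 Our Contributions

We determine the optimal distortion of the family up to a constant factor. Our starting point is the view of Boehmer et al. that the scoring system, with a separate vector for each number of remaining candidates, is a free parameter of the rule. They study axioms and computational complexity, and do not consider distortion.

**Upper Bound (Section 4).** We give a scoring system with distortion $O(\alpha(m)^{1/3})$. Like the analysis of Coombs by Boehmer et al., our proof follows an execution by watching the bottom ends of the ballots. The system changes, from round to round, how far up the ballots it looks.

**Lower Bound (Section 5).** We show that every scoring system has distortion $\Omega(\alpha(m)^{1/3})$. In the hardness proofs of Boehmer et al., ties between candidates allow the elimination order to be steered. We steer it through ties inside the ballots, which we resolve only after the order has been chosen.

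We borrow several further tools. Separating voters near the optimum from the others follows Skowron and Elkind (2017). Bounding costs along a chain of large majorities is in the spirit of Kempe (2020). Our lower-bound metrics are a version of the biased metrics of Charikar and Ramakrishnan (2022). Hierarchies of checkpoints are a standard source of inverse Ackermann bounds (Alon and Schieber, 1987; Alon et al., 2008).

## 2 Preliminaries

A *profile* is a finite list of rankings, or *voters*, over $m$ candidates. The *mass* of a set of voters is its fraction of the electorate. A *scoring system* $\mathbf s$ specifies a vector $s^{(k)}_1\ge\dots\ge s^{(k)}_k$ for every $k$. Throughout, scoring vectors are non-increasing.

**Definition 2.1 (Sequential-$\mathbf s$-Loser).** In *round $k$*, for $k=m,\dots,2$, the profile is restricted to the $k$ remaining candidates, and a candidate with the lowest $s^{(k)}$-score is removed. A *winner* is a candidate that remains at the end for some way of breaking ties (Conitzer et al., 2009).

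The *height* of a remaining candidate $c$ in a ranking is one plus the number of remaining candidates below $c$. Let $\beta(c,j)$ be the mass of voters that give $c$ height greater than $j$. Let $\omega^{(k)}_j=s^{(k)}_{k-j}-s^{(k)}_{k-j+1}\ge0$. Up to an affine transformation, the score in round $k$ is

$$\operatorname{score}(c)=\sum_{j=1}^{k-1}\omega_j^{(k)}\,\beta(c,j).$$

**Example 2.2.** The vector $(2,2,2,1,1,0)$ gives $\operatorname{score}(c)=\beta(c,1)+\beta(c,3)$.

A pseudometric $d$ on voters and candidates is *consistent* with a profile if $c\succ_v c'$ implies $d(v,c)\le d(v,c')$. Let $\operatorname{cost}(c)$ be the average of $d(v,c)$ over all voters. The *distortion* $\operatorname{dist}(\mathbf s,m)$ is the supremum of $\operatorname{cost}(w)/\min_c\operatorname{cost}(c)$, with $0/0=1$. It is taken over all profiles with $m$ candidates, all consistent $d$, and all winners $w$ of Sequential-$\mathbf s$-Loser.

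Write $F^{\circ i}$ for the $i$-fold iterate of $F$. Define

$$F_0(x)=x+1,\qquad F_{h+1}(x)=F_h^{\circ x}(x),\qquad \alpha(m)=\min\{h\ge1:F_h(2)\ge m\}.$$

Thus $F_1(x)=2x$ and $F_2(x)=x2^x$. For $x\ge2$, the value $F_h(x)$ is increasing in both $h$ and $x$. Moreover, $F_{h+1}(x)\ge F_h(F_h(x))$, with equality for $x=2$, and $F_3(x)\ge 2^{x2^x}\ge x^{x+2}$.

## 3 Distortion of Scoring-Based Rules

Our main result combines Theorems 4.3 and 5.1.

**Theorem 3.1.** *There is a scoring system $\mathbf s^\star$ with $\operatorname{dist}(\mathbf s^\star,m)=O(\alpha(m)^{1/3})$. Every scoring system $\mathbf s$ has $\operatorname{dist}(\mathbf s,m)=\Omega(\alpha(m)^{1/3})$, where the implied constant does not depend on $\mathbf s$.*

Hence no Sequential-Loser rule has constant distortion. At the same time, the best such rule beats the lower bounds for STV and for both other families (Table 1).

| Rule | Distortion | Reference |
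|---|---|---|
| Score or Sequential-Winner, any system | $\Omega(\sqrt{\log m})$ | Skowron and Elkind (2017) |
| STV | $\Omega(\sqrt{\log m})$, $O(\log m)$ | Skowron and Elkind (2017) |
| **Sequential-Loser, best system** | $\Theta(\alpha(m)^{1/3})$ | **Theorem 3.1** |
| Best deterministic rule | $3$ | Gkatzelis et al. (2020) |

*Table 1: Distortion of the top-ranked candidate.*

## 4 Upper Bound

### 4.1 The Scoring System

Fix a sufficiently large integer $c_0$, and then a sufficiently large integer $e_0$. For $k\le2^{e_0}$, we use Borda. For $e\ge e_0$, *epoch $e$* consists of the $K=2^e$ rounds $k$ with $K<k\le2K$. Its parameters are

$$H=\alpha(K),\qquad U=c_0\lceil H^{1/3}\rceil,\qquad \Pi=2^{\lfloor e/4\rfloor},\qquad J_u=K/2^u.$$

We choose $e_0$ so that all $e\ge e_0$ satisfy

$$H\ge2,\quad U<e,\quad 8He^2\le\Pi\le J_{20},\quad 2\Pi\le\sqrt K,\quad 100e\le K/\Pi .$$

The integers $u=20,\dots,e$ are the *scales*. Let $z(h,i)=F_h^{\circ i}(U)$. A *checkpoint* is a pair $(h,i)$ with $0\le h<H$, $i\ge1$, and $z(h,i)\le e$. Its scale is $z(h,i)$.

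**Definition 4.1 (The system $\mathbf s^\star$).** Divide the epoch into $K/\Pi$ *sweeps* of $\Pi$ consecutive rounds. Every sweep contains

- $\lfloor\Pi/u^2\rfloor$ rounds of scale $u$, for each scale $u$,
- $\lfloor\Pi/(8Hi^2)\rfloor$ further rounds of scale $z(h,i)$, for each checkpoint $(h,i)$, and
- enough further rounds of scale 20 to fill the sweep.

These rounds are executed in order of increasing scale. In a round of scale $u$, let $Q$ be $J_{20}$ plus the number of rounds left in the sweep, counting the current one. A voter gives one point for height greater than $J_u$, and one more for height greater than $Q$:

$$\operatorname{score}(c)=\beta(c,J_u)+\beta(c,Q).$$

The first two items use at most $\Pi/19+\Pi/4$ rounds, so the schedule fits. Each rounded number is at least half of its unrounded value, because $i,u\le e$. We always have $J_u\le J_{20}<Q\le2J_{20}$.

### 4.2 Analysis

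We call scale $U$ the *root*. The *parent* of a checkpoint $(h,i)$ is the pair $(h+1,i')$ with the largest $i'\ge0$ such that $z(h+1,i')<z(h,i)$. If $i'=0$, we identify the parent with the root.

**Lemma 4.2.** *The parent of $(h,i)$ is a checkpoint or the root, and its scale $p$ satisfies $p\ge\max\{U,i/2\}$. For every scale $u\ge U$, there is a chain of scales $U=u_0<\dots<u_n=u$ with $n\le H$, obtained by following parents, in which $u_r\le e/2$ for all $r\le n-2$.*

*Proof.* Since $z(H,1)\ge F_H(2)\ge K>e$, every checkpoint with $h=H-1$ has the root as its parent. By maximality of $i'$,
$$z(h,i)\le F_{h+1}(p)=F_h^{\circ p}(p)\le F_h^{\circ2p}(U),$$
where we used $p\le F_h^{\circ p}(U)$. Hence $i\le2p$. For $u>U$, follow parents from the checkpoint $(0,u-U)$. Every scale visited after $u$ is $U$ times a power of two, which gives the last claim. ∎

**Theorem 4.3.** $\operatorname{dist}(\mathbf s^\star,m)=O(\alpha(m)^{1/3})$.

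The proof is in Appendix A. The intuition is as follows. The threshold $Q$ keeps the optimal candidate alive until only a small fraction of the candidates is far from it. If a far candidate $w$ then survives a whole epoch, every removed candidate scores at most as much as $w$. So, for suitable $J_u$, almost all voters place the removed candidate among their bottom $J_u$.

Along a chain of scales, we therefore find removed candidates, each of which a large majority prefers to the previous one. Such a chain can move a distance $D$ away from the optimum in $H$ steps only if enough voters dissent. We show that the dissent accumulates in the scores, to a total of order $D^2/H$. But $w$ has score $O(1/D)$, which gives $D^3=O(H)$.

## 5 Lower Bound

**Theorem 5.1.** *Let $L\ge4$ be an integer and suppose that $\alpha(m)\ge2L^3+8$. Then $\operatorname{dist}(\mathbf s,m)\ge L/100$ for every scoring system $\mathbf s$. If no vector $s^{(k)}$ with $k\ge2$ is constant, this holds for every way of breaking ties.*

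The proof, in Appendix B, uses two lemmas. The first one lets us work with rankings alone.

**Lemma 5.2.** *Give each candidate a level $\ell(c)\ge0$, with $\ell(o)=0$ for some candidate $o$. For each voter $v$, let $I_v>0$ be such that $c\succ_vc'$ implies $\ell(c)\le\ell(c')+I_v$. Then some consistent metric has $d(v,o)=I_v/2$ and $d(v,c)\ge\ell(c)-I_v/2$ for all $v$ and $c$.*

*Proof.* Put $d(v,c)=I_v/2+\min\{\ell(c'):c\succeq_vc'\}$. This is consistent, is at least $I_v/2$, and differs from $\ell(c)$ by at most $I_v/2$. Hence
$$d(v,c')+d(v',c')+d(v',c)\ge\tfrac{I_v}2+\tfrac{I_{v'}}2+\ell(c)-\tfrac{I_{v'}}2\ge d(v,c).$$
So the shortest-path metric of the voter–candidate graph extends $d$. ∎

The second lemma will give nested ranges of heights that few rounds pay attention to.

**Lemma 5.3.** *Let $\nu$ be a measure on $\mathbb Z$ of total mass at most 1. For all integers $n\ge1$ and $u\ge\rho\ge2$, there are integers $u=u_1<\dots<u_n\le F_{2n+1}(u)-2$ with*
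$$\nu([u_{i+1}-1,\,u_n])\le\rho^{-u_i-2}\qquad\text{for all }i<n.$$

*Proof.* The case $n=1$ is immediate. To pass from $n$ to $n+1$, let $t=\rho^{u+2}$, $c_1=u+1$, and $c_{r+1}=F_{2n+1}(c_r)$. The intervals $[c_r-1,c_{r+1}-2]$ for $r=1,\dots,t$ are disjoint, so one has mass at most $1/t$. Apply the induction hypothesis to its $c_r$ to obtain $u_2,\dots,u_{n+1}$. Finally, since $u+1\le t\le F_3(u)$,
$$c_{t+1}\le F_{2n+2}(t)\le F_{2n+2}(F_{2n+2}(u))\le F_{2n+3}(u).\qquad∎$$

Our profile has a long queue of candidates whose levels rise slowly from $0$ to $L$, and we want to remove the queue in order. The obstacle is a round that punishes small heights, since distant candidates have small heights. We absorb such rounds by sacrificing members of nested *reserves*. By Lemma 5.3, these can be made large enough. Most voters respect the levels up to a constant, and only a mass of $O(1/L)$ does not.

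## 6 Future Directions

The system $\mathbf s^\star$ is of theoretical interest only, since its constants are enormous and its vectors vary irregularly with $k$. It would be interesting to know the optimal distortion under a regularity condition, for example when each vector arises from the previous one by inserting an entry. Our lower bound uses very many voters, which raises the question of how the optimum depends on their number. Finally, one could allow each scoring vector to depend on the scores seen in earlier rounds, a case that our lower bound does not cover.

## A Additional Material for Section 4

We prove Theorem 4.3. Fix a profile, a consistent $d$, an execution with winner $w$, and an optimal candidate $o\ne w$. Let $\delta=2^{-23}$.

It suffices to show that $\operatorname{cost}(o)\le\delta/4$ implies $d(o,w)=O(\alpha(m)^{1/3})$. Indeed, if $\operatorname{cost}(o)>0$, we rescale $d$ to obtain equality. If $\operatorname{cost}(o)=0$, the bound holds at every scaling, so $d(o,w)=0$.

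### A.1 Key Observations

Call a voter *typical* if $d(v,o)\le1/4$. By Markov's inequality, typical voters have mass at least $1-\delta$. Let $\varphi(c)$ be the average distance from $c$ to the typical voters. Then $|\varphi(c)-d(o,c)|\le1/4$, and $|\varphi(c)-d(v,c)|\le1/2$ for typical $v$. Hence:

$$\text{if }\varphi(c')>\varphi(c)+1,\text{ then every typical voter ranks }c\text{ above }c'.\tag{1}$$

Let $G(\ell)$ be the set of remaining candidates with $\varphi\ge\ell$, and let $g(\ell)=|G(\ell)|$. These numbers can only decrease over time.

In every round of an epoch, the average score is less than $2-Q/k<2-2\delta$. So a candidate is not removed if all typical voters give it height greater than $Q$. Likewise, a Borda round does not remove a candidate that all typical voters rank first.

By (1), the smallest value of $\varphi$ among the remaining candidates therefore grows by at most 1 per round. If $o$ is removed in a round $k\le2^{e_0+1}$, then $\varphi(w)=O(1)$ and we are done.

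Otherwise, $o$ is removed in some epoch $e+1$ with $e\ge e_0$. In that round, $g(2)<Q$, again by (1). From now on, all parameters refer to epoch $e$, which comes next and is executed in full. It starts with $g(2)\le4J_{20}$.

Put $D=50U$. Since $H\le\alpha(m)$, it suffices to show that $\varphi(w)<D$. **Assume for the sake of contradiction that $\varphi(w)\ge D$.**

**Claim A.1.** *If $g(\ell)\le8J_u$ at some time, then $g(\ell+4)<J_u$ after at most $\tau_u=2+16u^22^{-u}K/\Pi$ further sweeps, provided that the epoch has not ended.*

*Proof.* Consider a round of scale $u$ in which $g(\ell+4)\ge J_u$. By (1), the bottom $J_u$ candidates of every typical voter lie in $G(\ell+2)$. This set has at most $8J_u$ members. So some $y\in G(\ell+2)$ has height at most $J_u$ for typical voters of mass at least $(1-\delta)/8$.

Let $x\notin G(\ell)$. Every typical voter ranks $x$ above $y$ and gives $x$ height greater than $J_u$. Thus $\operatorname{score}(x)-\operatorname{score}(y)\ge(1-\delta)/8-2\delta>0$.

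The round therefore removes a member of $G(\ell)$. This can happen at most $8J_u$ times, and each sweep has at least $\Pi/(2u^2)$ rounds of scale $u$. ∎

A direct calculation gives

$$\sum_{u=20}^e\tau_u\le2e+\frac{K}{50\Pi}\le\frac{K}{25\Pi}.\tag{2}$$

Apply Claim A.1 successively for $u=20,\dots,U$. After at most $K/(25\Pi)$ sweeps, we have $g(4U)<J_U$, and hence $g(D/10)<J_U$.

### A.2 Good Sweeps

Let $\psi=\min\{\varphi,D\}$ and $\eta=1/(4H)$. For a scale $p\ge U$, let $n_p=J_p/\eta$, which is at most $K$ if $c_0$ is large. Let $\Psi_p$ be the $n_p$-th largest value of $\psi$ among the remaining candidates. It can only decrease over time.

A round is *$p$-exceptional* if it removes a candidate $x$ with $\psi(x)>\Psi_p+\eta$. Over any $n_p$ consecutive $p$-exceptional rounds, $\Psi_p$ drops by at least $\eta$. Otherwise, all $n_p$ removed candidates would exceed the value of $\Psi_p$ in the first of these rounds, which is impossible. So the epoch has at most $n_p(D/\eta+1)\le20H^2DJ_p$ such rounds.

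Call a sweep *good* if:

1. it starts with $g(D/10)<J_U$;
2. some round of scale $U$ removes a candidate with $\varphi<D/10$; and
3. for every checkpoint, one of its rounds is not $p$-exceptional, where $p$ is the scale of its parent.

**Claim A.2.** *More than $K/(2\Pi)$ sweeps are good.*

*Proof.* At most $K/(25\Pi)$ sweeps violate the first condition. Among the others, at most $2U^2J_U/\Pi=2U^22^{-U}K/\Pi$ violate the second.

Consider a checkpoint $(h,i)$. By Lemma 4.2, its parent has scale $p\ge U/2+i/4$. So the number of sweeps that violate the third condition for $(h,i)$ is at most
$$20H^2DJ_p\cdot\frac{16Hi^2}{\Pi}\le320H^3D\,i^2\,2^{-U/2-i/4}\,\frac K\Pi .$$
As $H\le U^3$, the sum over all checkpoints is $O(U^{13}2^{-U/2})K/\Pi$. For large $c_0$, each of the last two conditions thus fails in at most $K/(8\Pi)$ sweeps. ∎

At the start of a good sweep, $1\le g(0.8D)<J_U$. The *base* of the sweep is the scale $u\in[U,e]$ with $J_u/2<g(0.8D)\le J_u$ at that time.

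**Claim A.3.** *A good sweep with base $u$ ends with $g(D/2+1)<J_u$.*

*Proof.* Take the chain $u_0<\dots<u_n=u$ from Lemma 4.2. Let $x_0,\dots,x_n$ be the candidates removed in the corresponding rounds given by conditions 2 and 3. They are removed in this order.

Let $\sigma_r$ be the score of $x_r$ in its round. Let $\gamma_r\le\sigma_r$ be the mass of *typical* voters that give $x_r$ height greater than $J_{u_r}$ in that round.

*Step 1: The scores are small.* All voters except a mass of $1/D$ satisfy $d(v,o)\le D/20$. These voters have $|d(v,c)-\varphi(c)|\le D/20+1/4$ for all $c$, so they rank $w$ below every candidate outside $G(0.8D)$. Hence they give $w$ height at most $J_u$, and no points in our rounds. Since $x_r$ has the lowest score,

$$\sigma_r\le2/D.\tag{3}$$

In particular, some typical voter gives $x_r$ height at most $J_{u_r}$. By (1),

$$\text{in the round of }x_r,\text{ fewer than }J_{u_r}\text{ candidates have }\varphi>\varphi(x_r)+1.\tag{4}$$

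So it suffices to show that $\psi(x_n)<D/2$.

*Step 2: The chain moves slowly.* Let $r<n$ and $p=u_r$, and consider the round of $x_r$. Among the $n_p$ candidates with the largest $\psi$, some candidate $y$ has height at most $J_p$ for a mass of at most $J_p/n_p=\eta$. So the typical voters that rank $x_r$ above $y$ have mass at most $\gamma_r+\eta<1/2$.

By (1), $\varphi(y)\le\varphi(x_r)+1$. Hence $d(v,y)-d(v,x_r)\le2$ for every typical $v$, and this difference is positive only if $v$ ranks $x_r$ above $y$. Averaging gives $\varphi(y)\le\varphi(x_r)+3(\gamma_r+\eta)$. The round of $x_{r+1}$ comes later and is not $p$-exceptional, so

$$\psi(x_{r+1})\le\psi(y)+\eta\le\psi(x_r)+3\gamma_r+1/H.\tag{5}$$

In particular, $\psi$ increases by at most 1 in each step.

*Step 3: Dissent accumulates.* Let $r<r'<n$ and suppose that $\varphi(x_{r'})>\varphi(x_r)+2$. We show that

$$\sigma_{r'}\ge\sigma_r+\gamma_{r'}.\tag{6}$$

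In the round of $x_r$, the score of $x_{r'}$ is at least $\sigma_r$. By (1), every candidate that a typical voter ranks weakly below $x_{r'}$ has $\varphi>\varphi(x_r)+1$. So by (4), typical voters give $x_{r'}$ no points in this round.

Suppose that $x_{r'}$ is removed $t\le\Pi$ rounds later. By then, its heights have dropped by at most $t$, and $Q$ has dropped by exactly $t$. Also, $r\le n-2$ gives $J_{u_r}\ge\sqrt K\ge2\Pi$, so $J_{u_r}-t\ge J_{u_{r'}}$. Thus no voter gives $x_{r'}$ fewer points than before, and typical voters now contribute at least $\gamma_{r'}$. This proves (6).

*Step 4: Counting.* Suppose that $\psi(x_n)\ge D/2$. For $q=1,\dots,U$, let $\ell_q=D/10+8q$, and note that $\ell_q+4\le D/2$. Consider the first index with $\psi\ge\ell_q+4$. Let $I_q$ be the maximal run of indices immediately before it that satisfy $\psi\ge\ell_q$.

Since $\psi(x_0)<D/10$, this run starts below $\ell_q+1$. So $\psi$ increases by more than 3 over the steps in $I_q$. By (5) and $n\le H$, we get $\sum_{r\in I_q}\gamma_r\ge2/3$. Choose $r_q\in I_q$ with $\gamma_{r_q}\ge2/(3|I_q|)$.

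The runs are disjoint and appear in increasing order, and $\varphi(x_{r_{q+1}})>\varphi(x_{r_q})+4$. By (3), (6), and the Cauchy–Schwarz inequality,
$$\frac2D\ge\sigma_{r_U}\ge\sum_{q=1}^U\frac{2}{3|I_q|}\ge\frac{2U^2}{3H}.$$
This gives $50U^3\le3H$, contradicting $U^3\ge H$. ∎

### A.3 Completing the Proof

No good sweep has base $e$, because $J_e=1$ and $w\in G(D/2+1)$.

Let $u<e$. After the first good sweep with base $u$, Claim A.3 gives $g(D/2+1)<2J_{u+1}$. By Claim A.1, at most $\tau_{u+1}$ sweeps later we have $g(0.8D)\le g(D/2+5)<J_{u+1}$. From then on, no sweep has base $u$.

By (2), there are thus at most $e+K/(25\Pi)<K/(2\Pi)$ good sweeps. This contradicts Claim A.2 and proves Theorem 4.3. ∎

## B Additional Material for Section 5

We prove Theorem 5.1. Let

$$B=L^2,\qquad\Lambda=L^3,\qquad\gamma=1/B,\qquad\varepsilon=1/\Lambda^2,\qquad\rho=32/\varepsilon.$$

### B.1 Choosing the Sizes

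Let $M$ be the largest power of $\rho$ with $M\le m$, and let $\Theta_k=\sum_{j\le k/2}\omega^{(k)}_j$. Define $\nu(u)$ as the sum of $\omega_j^{(k)}/(m\Theta_k)$ over all $k\le m$ with $\Theta_k>0$ and all $j\le k/2$ with $M\rho^{-u-1}\le j<M\rho^{-u}$. Then $\nu$ has total mass at most 1.

Lemma 5.3 gives $\rho=u_1<\dots<u_{\Lambda+2}\le F_{2\Lambda+5}(\rho)$. As $\rho\le F_{2\Lambda+6}(2)$, we have
$$\rho^{u_{\Lambda+2}}\le F_3(u_{\Lambda+2})\le F_{2\Lambda+6}(\rho)\le F_{2\Lambda+7}(2)<m.$$
So $N_i=M\rho^{-u_i}$ is a positive integer for $1\le i\le\Lambda+2$. Put $N_0=m-\sum_{i\ge1}N_i$. Then $N_i\ge\rho N_{i+1}$ for all $i\ge0$.

For $1\le i\le\Lambda$, let $W_i=4N_{i+2}$. Call round $k$ *$i$-heavy* if $k\ge2W_i$ and
$$\sum_{\varepsilon N_{\Lambda+2}\le j<W_i}\omega_j^{(k)}>\varepsilon\Theta_k .$$
Each such round contributes more than $\varepsilon$ to $m\,\nu([u_{i+2}-1,u_{\Lambda+2}])$. This quantity is at most $m\rho^{-u_{i+1}-2}\le N_{i+1}/\rho$. Therefore,

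$$\text{fewer than }N_{i+1}\text{ rounds are }i\text{-heavy}.\tag{7}$$

### B.2 Construction

**Candidates.** There are $m$ candidates, each with a *type* in $\{0,\dots,\Lambda\}$.

- The *queue candidates* are the integers $1,\dots,N_0$. Those of type $i<\Lambda$ form the segment $A_i=(N_{i+1},N_i]$, and $A_\Lambda=[1,N_\Lambda]$.
- For each type $i$, there is a *reserve* $R_i$ of $N_{i+1}$ candidates of type $i$.
- There is a set $T$ of $N_{\Lambda+2}$ *dummy candidates* of type $\Lambda$.

Let $S_i$ be the set of remaining candidates of type at least $i$. We have $|A_i|\ge N_i/2$, $|A_{i+1}|\le|A_i|/2$, and $|S_i|+1\le2N_i$.

Divide the types $0,\dots,\Lambda-1$ into $L$ *zones* of $B$ consecutive types. Call $i\in\{1,\dots,\Lambda\}$ a *border type* unless $i-2,\dots,i+9$ all lie in one zone. There are at most $12(L+1)$ border types.

**Voters.** For now, a ballot is a sequence of *tiers*, with the order inside each tier left open. We describe groups of voters by a weight and a distribution over ballots. All numbers are rational, so they can be realized by a finite profile.

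*Local voters* have weight 1. Independently for each zone, choose a uniformly random type $s$ in that zone and a uniformly random *cut* $\kappa\in A_s$. The candidates *below* this cut are
$$\{1,\dots,\kappa\}\ \cup\ \bigcup_{i\ge s-3}R_i\ \cup\ T.$$
These $L$ nested sets split the ballot into $L+1$ *parts*. Each part except the lowest is *closed* by the cut directly beneath it.

- In a part closed by a cut of type $s$, the lowest tier contains all its members of type at most $s-10$. Going upwards, for $i=s-9,\dots,s$, there follows a tier with its members of $R_i$, and then a tier with its members of $A_i$.
- In the lowest part, all non-dummy members form one tier, and each dummy candidate forms its own tier. These tiers are in uniformly random order.

We say that $R_i$ is *raised* if its part is closed by a cut whose type lies in $[i+4,i+9]$.

For each $i=1,\dots,\Lambda$, we add two more groups. In both, the candidates of type less than $i$ form one tier, and every other candidate forms its own tier.

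- The *$i$-lifting voters* put the large tier at the bottom and order the others uniformly at random. Their weight is $2\varepsilon$, plus $6\gamma$ if $i$ is a border type.
- The *$i$-shuffling voters* order all tiers uniformly at random. Their weight is $\varepsilon$.

The lifting and shuffling voters have total weight at most $3\varepsilon\Lambda+72\gamma(L+1)\le91/L$.

### B.3 Key Observations

We will remove queue candidates in decreasing order. Let $x$ be the largest remaining queue candidate, $b$ its type, and $a$ the smallest index of a non-empty reserve. We continue as long as $b\le\Lambda-5$, and maintain the following invariant:

> We have $b\le a\le b+2$. For all $i\ge a$, the reserve $R_i$ is non-empty and $A_i$ is intact. No dummy candidate has been removed.

The *floor* $\operatorname{fl}(c)$ of a candidate in a ballot is one plus the number of remaining candidates in lower tiers. For a queue candidate, we also add the number of larger remaining queue candidates in its own tier.

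Let $\tau(c,j)$ be the total weight of voters with $\operatorname{fl}(c)>j$, and let $\sigma(c)=\sum_j\omega_j^{(k)}\tau(c,j)$. All members of a reserve have the same floor distribution, so we write $\sigma(R_i)$, and so on. We use two facts repeatedly.

**(O1)** Let $c$ be $x$ or a reserve candidate, and let the type of $c'$ be at least that of $c$. In every lifting or shuffling group, $\operatorname{fl}(c')$ stochastically dominates $\operatorname{fl}(c)$. This is clear unless the group shuffles and only $c$ lies in the large tier. In that case, the tiers of $c$ and $c'$ have the same rank distribution among the tiers. The floor of $c$ equals its tier's rank, and the floor of $c'$ is at least its tier's rank.

**(O2)** Suppose that $a>b$. In a local ballot, $\operatorname{fl}(x)$ is one plus the number of remaining candidates below the cut closing its part. If $x$ is in the lowest part, then $\operatorname{fl}(x)\le|T|+1$.

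**Claim B.1.** *We have $\sigma(R_i)\le\sigma(y)$ for all $i\ge a$ and $y\in A_i$. Also, $\sigma(R_\Lambda)\le\sigma(y)$ for all $y\in T$.*

*Proof.* By (O1), it suffices to consider local voters. A cut that has $y\in A_i$ below it also has $R_i$ below it. Within a part, $R_i$ is never in a higher tier than $A_i$. This proves the first statement. The reserve $R_\Lambda$ always lies in the lowest part, where the argument for (O1) applies. ∎

**Claim B.2.** *If $a>b$, then $\sigma(x)\le\sigma(y)$ for every remaining $y\in A_b\cup A_{b+1}$.*

*Proof.* Let $\Delta=x-y>0$. Let $P\le3N_{b+2}$ be the number of remaining reserve and dummy candidates. We show that $\tau(x,j)\le\tau(y,j)$ for every $j$.

*Case 1: $j>P+N_{b+2}$.* By (O1), it suffices to consider local voters. Let $\pi(\kappa)$ be the probability that $\kappa$ closes the part of $x$.

For $\kappa<x$ of type $s\le b+4$, we have $\pi(\kappa)=q\gamma/|A_s|$. Here $q=1$ if $s$ is in the zone of $x$. Otherwise, $q$ is the probability that the cut of that zone is at least $x$, and $q\ge1-4\gamma\ge3/4$. So $\pi$ is non-increasing on $(N_{b+5},x-1]$.

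All non-empty reserves lie below such a cut. Hence $\operatorname{fl}(x)=\kappa+P+1$, and $\operatorname{fl}(y)\ge\kappa+P+1+\Delta$ if $\kappa<y$. If no such cut closes the part of $x$, then $\operatorname{fl}(x)\le j$. With $t=j-P$, we obtain
$$\Pr[\operatorname{fl}(x)>j]=\sum_{\kappa=t}^{x-1}\pi(\kappa),\qquad\Pr[\operatorname{fl}(y)>j]\ge\sum_{\kappa=\max\{t-\Delta,\,N_{b+5}+1\}}^{y-1}\pi(\kappa).$$
If $t-\Delta>N_{b+5}$, compare the two sums term by term. Otherwise, the second sum covers $A_{b+2}\cup A_{b+3}\cup A_{b+4}$ and is at least $9\gamma/4$. The first sum involves only $A_b\cup A_{b+1}$ and is at most $2\gamma$.

*Case 2: $j\le P+N_{b+2}\le4N_{b+2}$.* A local voter can have $\operatorname{fl}(x)>j\ge\operatorname{fl}(y)$ only if some cut lies in $[y,x-1]$. The smallest such cut $\kappa$ gives $\operatorname{fl}(y)\ge\kappa-y+1$. So this event has probability at most $\gamma\min\{\Delta,j\}/|A_{b'}|$, where $b'$ is the type of $y$. By (O1), it remains to find one group that makes up for this loss.

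- If $b'=b+1$, the loss is at most $8/\rho$. The $(b+1)$-lifting voters have $\operatorname{fl}(x)=1$, and $\operatorname{fl}(y)>j$ with probability at least $1-j/|S_{b+1}|\ge1/2$. They contribute at least $\varepsilon\ge8/\rho$.
- If $b'=b$, consider the $(b+1)$-shuffling voters. Here $\operatorname{fl}(x)$ is uniform on $\{1,\dots,|S_{b+1}|+1\}$, and $\operatorname{fl}(y)=\operatorname{fl}(x)+\Delta$. They contribute at least $\varepsilon\min\{\Delta,j\}/(2N_{b+1})$, which suffices because $|A_b|\ge\rho N_{b+1}/2$. ∎

**Claim B.3.** *Suppose that $i>a$ and $z\in R_{i-1}$, or that $i=a=b+2$ and $z=x$. If the current round is not $i$-heavy, then $\sigma(z)\le\sigma(R_i)$.*

*Proof.* In both cases, $A_{i-1}$ is intact, so $k\ge N_{i-1}$. Thus $W_i\le k/2\le k-|S_i|$. We prove that

$$\tau(R_i,j)-\tau(z,j)\ \ge\ \begin{cases}\varepsilon&\text{if }j<\varepsilon|T|,\\ \varepsilon-1&\text{if }\varepsilon|T|\le j<W_i,\\ \varepsilon&\text{if }W_i\le j\le k-|S_i|,\\ 0&\text{if }j>k-|S_i|.\end{cases}$$

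Multiplying by $\omega^{(k)}_j$ and summing then gives
$$\sigma(R_i)-\sigma(z)\ge\varepsilon\Theta_k-\sum_{\varepsilon|T|\le j<W_i}\omega_j^{(k)}\ge0.$$

By (O1), no lifting or shuffling group contributes negatively to the difference. For $j\le k-|S_i|$, the $i$-lifting voters contribute their entire weight.

*First two ranges.* The local voters contribute at least $-1$. If $j<\varepsilon|T|$, they contribute at least $-\varepsilon$, because $\Pr[\operatorname{fl}(R_i)\le j]\le j/(|T|+1)$.

*Third range.* A cut of type at least $i+4$ has at most $N_{i+4}+2N_{i+2}+|T|<W_i$ candidates below it. So for a local voter, $\operatorname{fl}(z)>W_i$ requires one of the following:

- $z\in R_{i-1}$, and this reserve is raised; or
- $z=x$, and its part is closed by a cut whose type lies in $[i-2,i+3]$.

Each event has probability at most $6\gamma$. If $i$ is a border type, the additional lifting weight covers this loss.

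Otherwise, condition on the cuts of all zones before the zone of $i$. Let $Y$ be the number of remaining candidates below all these cuts. With probability $6\gamma$, the reserve $R_i$ is raised, and then $\operatorname{fl}(R_i)>Y-|S_i|$.

If $z=x$, then $Y=k$, so this event covers the loss. If $z\in R_{i-1}$, then this reserve is also raised with conditional probability $6\gamma$. In that event, it lies below all of $A_{i-1}$ in their common part, so $\operatorname{fl}(z)\le Y-|A_{i-1}|\le Y-|S_i|$. In both cases, the local voters contribute at least 0.

*Fourth range.* Let $r=k-j<|S_i|$. If $z\in R_{i-1}$, every local voter has $\operatorname{fl}(z)\le k-|A_{i-1}|\le j$, so there is no loss.

If $z=x$, then $\operatorname{fl}(x)>j$ requires a cut in $[x-r,x-1]\subseteq A_b\cup A_{b+1}$. This has probability at most $\gamma r/|A_{i-1}|\le2r/(\rho N_i)$. The $i$-lifting voters contribute at least $2\varepsilon r/|S_i|\ge\varepsilon r/N_i$, which is larger. ∎

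### B.4 Correctness

**The elimination order.** Consider the minimum of $\sigma$ over the remaining candidates. By Claims B.1 and B.2, it is attained by a reserve, or else $a>b$ and it is attained by $x$.

If $a>b$ and $x$ attains the minimum, we remove $x$. Otherwise, we remove a member of the reserve $R_i$ with the smallest index that attains it.

By Claim B.3, unless $i=a\le b+1$, the second case can occur only in an $i$-heavy round. By (7), such rounds alone cannot exhaust $R_i$. So $R_i$ becomes empty only when $i=a\le b+1$, and the invariant is preserved. We stop when $b=\Lambda-4$. At that point, all remaining candidates have type at least $\Lambda-4$.

**Completing the ballots.** Let $\succ^*$ be a ranking that lists, from the bottom, the removed candidates in their order of removal and then all others. We choose it so that larger queue candidates are always lower. Order every tier of every ballot according to $\succ^*$.

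In each of the rounds above, the height of the removed candidate now equals its floor. The height of every other candidate is at least its floor. So the removed candidate has the lowest score, and our order is the beginning of an execution of Sequential-$\mathbf s$-Loser. Its winner $w$ has type at least $\Lambda-4$.

**The metric.** Let the level of a candidate be its type divided by $B$, and let $o$ have type 0. If a local voter ranks $c$ above $c'$, then the type of $c$ exceeds that of $c'$ by at most $2B+3\le3B$. So Lemma 5.2 applies with $I_v=3$ for local voters and $I_v=L$ for all others.

The weighted total distance to $o$ is at most $3/2+(91/L)(L/2)=47$. The local voters alone have weighted total distance at least $L-4/B-3/2\ge L/2$ to $w$. Hence the distortion is at least $L/100$.

**Removing ties.** Suppose that no scoring vector is constant. Add voters of total weight $1/L$ that cast every ranking, with weights strictly decreasing in the swap distance to $\succ^*$.

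Consider one of our rounds. Let $z$ be the removed candidate and $y$ another remaining candidate, so that $y\succ^*z$. In a ranking with $z$ above $y$, exchanging the two reduces the swap distance to $\succ^*$. Pairing rankings in this way shows that the new voters give $y$ strictly more points than $z$.

So $z$ is now the unique loser, and every execution begins with our order. With $I_v=L$ for the new voters, the total distance to $o$ grows by $1/2$, and the bound $L/100$ still holds. This proves Theorem 5.1. ∎
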